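\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\dist}{\mathsf d}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

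\title[Torus rigidity without splitting]{Rigidity of tori under the curvature-dimension condition without a splitting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Bochner's characterization of flat tori for $\CD(0,n)$ spaces that may be non-Riemannian and branching. If $\Z^n$ acts properly and cocompactly on such a space, then every ball of radius $r$ has measure exactly $\theta r^n$, where $\theta$ is the asymptotic volume. For $n=2$ we prove that the space is a normed plane, and we deduce a Gromov--Hausdorff stability theorem. For $n\ge3$ we prove that it is a normed space unless its stable norm has a crease in a rational hyperplane. For a given norm this excludes only a null set of lattices. The proofs use optimal Lipschitz maps into circles, lattice point counts in Wulff shapes, and convex duality.
\end{abstract}

\maketitle
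\tableofcontents

\section{Introduction}

\subsection{Related known results}
By a theorem of Bochner, a closed Riemannian $n$-manifold with nonnegative Ricci curvature and first Betti number $n$ is a flat torus. Colding \cite{Col} and Cheeger--Colding \cite{CC} proved the corresponding stability statement, which had been conjectured by Gromov. Both results are known for $\RCD$ spaces. Rigidity is due to Mondino--Wei \cite{MW} and, in a cohomological form, to Gigli--Rigoni \cite{GR}. Stability is due to Mondello--Mondino--Perales \cite{MMP}. These proofs use either the isometric splitting theorem or the isometric flows of harmonic vector fields, and so they need infinitesimal Hilbertianity.

The condition $\CD(0,n)$ of Lott--Villani \cite{LV} and Sturm \cite{St} is also satisfied by every $n$-dimensional normed space, so the isometric splitting theorem fails for it. For smooth Finsler manifolds, Ohta \cite{Oh2} obtained a diffeomorphic, measure preserving splitting, and a Betti number estimate in the Berwald case. He pointed out that no splitting of this kind was known for general $\CD(0,n)$ spaces. Fujioka--Tashiro \cite{FT} recently characterized normed spaces by a lower Ricci bound together with Busemann convexity, which is an upper curvature bound. The equality case in the sharp isoperimetric inequality of Balogh--Krist\'aly \cite{BK} was studied for essentially non-branching spaces by Cavalletti--Manini \cite{CM}.

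Bochner's theorem still has a natural formulation in this class: a $\CD(0,n)$ space with maximal first Betti number should be the quotient of a normed space by a lattice. We are not aware of a proof in the literature for any $n\ge2$. For stability one has to allow branching, because limits of smooth, strictly convex norms can be polyhedral.

In this paper we settle the question for $n=2$. For $n\geq 3$ we settle it outside an explicit exceptional family of stable norms. As explained in Remark~\ref{rem:cover}, the curvature condition is imposed on the covering space.

\subsection{Results}
Throughout, $n\ge 2$ and all distances are symmetric.

\begin{definition}[Periodic space]
A \emph{periodic space of rank $n$} is a proper geodesic space $(X,\dist)$ with a Radon measure $\m$ of full support, together with a properly discontinuous, cocompact action $(x,\gamma)\mapsto x+\gamma$ of $\Z^n$ by measure preserving isometries. We normalize $\m$ so that a fundamental domain has measure $1$.
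\end{definition}

The \emph{stable norm} is the norm on $\R^n$ determined by
\[
\|\gamma\|=\lim_{j\to\infty}\frac{\dist(x,x+j\gamma)}{j},\qquad \gamma\in\Z^n.
\]
Let $B$ be its closed unit ball and let $\theta=|B|$ be the Lebesgue measure of $B$. We call $X$ \emph{flat} if there is a $\Z^n$-equivariant isometry of $X$ onto $(\R^n,\|\cdot\|)$ that takes $\m$ to Lebesgue measure. The quotient $X/\Z^n$ is then a \emph{flat normed torus}.

\begin{remark}\label{rem:cover}
A compact, semi-locally simply connected geodesic space with first Betti number $n$ has a covering with deck group $\Z^n$. If the space is a non-branching $\CD(0,n)$ space, then so is the covering, by the local-to-global theorem \cite{BS}. This includes closed reversible Finsler $n$-manifolds with $\mathrm{Ric}_n\ge0$; see \cite{Oh1}. For branching spaces the local-to-global property can fail \cite{Ra}, so we state our hypotheses on the covering.
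\end{remark}

Write $B_r(x)$ for closed balls in $X$ and $A^r$ for the closed $r$-neighborhood of a set $A$. The only consequence of $\CD(0,n)$ that we use is the isoperimetric inequality
\begin{equation}\label{eq:iso}
\m(A^r)^{1/n}\ge \m(A)^{1/n}+\theta^{1/n}r
\qquad\text{for all compact } A\neq\emptyset \text{ and } r>0;
\end{equation}
see Lemma~\ref{lem:iso}. Our first result needs no assumption on the stable norm.

\begin{theorem}[Volume rigidity]\label{thm:volume}
Let $X$ be a periodic space of rank $n$ that satisfies $\CD(0,n)$, or only \eqref{eq:iso}. Then for all $x\in X$, $r>0$ and $\gamma\in\Z^n$,
\[
\m(B_r(x))=\theta r^n,\qquad \dist(x,x+\gamma)=\|\gamma\|.
\]
\end{theorem}

\begin{definition}[Crease]
A linear hyperplane $P\subset\R^n$ is a \emph{crease} of a norm if the norm fails to be differentiable on a subset of $P$ of positive $(n-1)$-dimensional measure. The crease is \emph{rational} if $P=k^\perp$ for some $k\in\Z^n\setminus\{0\}$.
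\end{definition}

\begin{theorem}[Characterization of flat normed tori]\label{thm:main}
Let $X$ be a periodic space of rank $n$, and assume one of the following:
\begin{enumerate}
\item $n=2$;
\item the stable norm has no rational crease.
\end{enumerate}
Then the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $X$ satisfies $\CD(0,n)$;
\item[(b)] $X$ satisfies \eqref{eq:iso};
\item[(c)] $X$ is flat.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item We do not assume that $X$ is a manifold or that it is non-branching, and we assume nothing about its tangent cones.
\item A norm that is differentiable away from the origin has no crease.
\item Every norm has at most countably many creases. Indeed, its distributional Laplacian is a Radon measure that charges each crease and no subspace of codimension two. Hence, in any given normed space, polyhedral or not, condition (2) holds for almost every lattice.
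\end{itemize}
\end{remark}

Since case (1) is unconditional, it can be applied to limit spaces. This gives a Gromov--Hausdorff version of Colding's theorem.

\begin{theorem}[Stability of flat normed $2$-tori]\label{thm:stability}
For every $\eps>0$ there is $\delta>0$ with the following property. If $X$ is a periodic space of rank $2$ that satisfies $\CD(-\delta,2)$ and $\diam(X/\Z^2)\le1$, then $X/\Z^2$ is $\eps$-Gromov--Hausdorff close to a flat normed $2$-torus.
\end{theorem}

\subsection{Strategy of proofs and remarks}
We replace splitting maps by a map into a torus, assembled from maps into circles. For Riemannian manifolds this is done with harmonic maps in \cite{HKMPR}. Here we use the calibrating functions of Burago--Ivanov \cite{BI1,BI2}. For every covector $c$ of dual norm one there is a $1$-Lipschitz function $u_c$ with $u_c(x+\gamma)=u_c(x)+c\cdot\gamma$. When $c$ has rational direction, $u_c$ descends to a map from $X/\Z^n$ to a circle, with the least Lipschitz constant in its homotopy class. These functions come from one map into a torus when they depend linearly on $c$, and proving this linearity is the main task.

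The proof has three ingredients:
\begin{enumerate}
\item (Proposition~\ref{prop:lattice}) a comparison, to second order, between the volume of a large Wulff shape and the number of its lattice points;
\item (Proposition~\ref{prop:width}) an upper bound for the measure of the sets $\{u_c\le h(c)\text{ for all }c\}$, which is attained by every ball;
\item (Proposition~\ref{prop:planar}) an explicit formula for the second order term when $n=2$.
\end{enumerate}
If $u_c$ is not linear in $c$, then Wulff shapes of size $R$ lose volume of order at least $R^{n-2}$. By Theorem~\ref{thm:volume}, the lattice point count has to make up for this loss, and only rational creases can do so. This proves case (2).

In the plane, the rational creases contribute periodic potentials to a one-dimensional variational problem, of which every point of $X$ gives a minimizer. We study this problem with Toland's duality \cite{To}, Aubry's crossing argument (see \cite{Ba}) and a count of zeros of Kac--Rice type. The final step averages out the potentials, in the spirit of Hopf-type rigidity for twist maps \cite{BM}.

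This argument uses that the unit sphere is a curve. We have not been able to treat rational creases when $n\ge3$, for instance the $\ell^1$ norm with the standard lattice. Thus the following remains open in that case.

\begin{conjecture}
Every periodic space of rank $n$ that satisfies $\CD(0,n)$ is flat.
\end{conjecture}

\section{Preliminaries}

Let $X$ be a periodic space of rank $n$. The action is free because $\Z^n$ has no torsion. We fix a point $o\in X$ and a bounded Borel fundamental domain $D$, so that $\m(D)=1$. We recall from \cite[Section 8.5]{BBI} that
\[
\|\gamma\|\le\dist(x,x+\gamma)\le\|\gamma\|+o(\|\gamma\|).
\]
In particular $\m(B_R(x))/R^n\to\theta$ as $R\to\infty$.

\subsection{The isoperimetric inequality}
We refer to \cite{Vi} for the condition $\CD(K,N)$. A $\CD(0,n)$ space satisfies the Brunn--Minkowski inequality \cite[Theorem 30.7]{Vi}: if $A_0,A_1$ are compact sets of positive measure and $Z_t$ is the set of $t$-intermediate points of geodesics from $A_0$ to $A_1$, then
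\begin{equation}\label{eq:BM}
\m(Z_t)^{1/n}\ge(1-t)\,\m(A_0)^{1/n}+t\,\m(A_1)^{1/n}.
\end{equation}
The following argument is that of Balogh--Krist\'aly \cite{BK}.

\begin{lemma}\label{lem:iso}
Inequality \eqref{eq:BM} implies \eqref{eq:iso}.
\end{lemma}

\begin{proof}
Replacing $A$ by $A^\eps$ and letting $\eps\to0$, we may assume $\m(A)>0$. Take $A_0=A$, $A_1=B_R(x)$ with $x\in A$, and $t=r/(R+\diam A)$. Then $Z_t\subset A^r$. Now let $R\to\infty$.
\end{proof}

\subsection{Wulff shapes}
Let $S^*$ be the unit sphere of the dual norm. For almost every $z\in\R^n$ the norm has a differential $c(z)\in S^*$. Let $\sigma$ be the image of the normalized Lebesgue measure of $B$ under $z\mapsto c(z)$. It is an even probability measure on $S^*$. If $h_K$ denotes the support function of a convex body $K$ and $S_B$ the surface area measure of $B$, then
\begin{equation}\label{eq:mixed}
\int h_K\,dS_B=n\theta\int h_K\,d\sigma .
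\end{equation}

For $z\in\R^n$ put $\hat z(c)=c\cdot z$. We call $f\in L^\infty(\sigma)$ \emph{linear} if $f=\hat z$ almost everywhere for some $z$. Since $c(z)\in\supp\sigma$ for almost every $z$, we have $\esssup\hat z=\|z\|$ for all $z$. For $f\in L^\infty(\sigma)$ define
\[
H_f(z)=\esssup\,(f+\hat z),\qquad W_f(r)=\{z\in\R^n:H_f(z)\le r\}.
\]
The function $H_f$ is convex, is $1$-Lipschitz for $\|\cdot\|$, and satisfies $\bigl|H_f(z)-\|z\|\bigr|\le\|f\|_\infty$. For $r>\|f\|_\infty$ the \emph{Wulff shape} $W_f(r)$ is a convex body. Testing on a countable dense subset of it gives
\begin{equation}\label{eq:support}
h_{W_f(r)}\le r-f\qquad\sigma\text{-a.e.}
\end{equation}

We use the quantitative Minkowski inequality of Figalli--Maggi--Pratelli \cite[Theorem 1.1]{FMP}. If $K$ is a convex body and $|K|=\theta t^n$, then
\begin{equation}\label{eq:FMP}
\int h_K\,dS_B\ge n\theta t\,\bigl(1+c_n\alpha^2\bigr),\qquad
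\alpha=\min_z\frac{|K\triangle(z+tB)|}{|K|},
\end{equation}
where $c_n>0$ depends only on $n$.

\begin{lemma}\label{lem:wulff}
Let $f\in L^\infty(\sigma)$.
\begin{enumerate}
\item For $r>\|f\|_\infty$ we have $|W_f(r)|\le\theta\left(r-\int f\,d\sigma\right)^n$.
\item If $f$ is odd and $\liminf_{r\to\infty}r^{2-n}\bigl(\theta r^n-|W_f(r)|\bigr)=0$, then $f$ is linear.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=W_f(r)$. By \eqref{eq:mixed}, \eqref{eq:support} and \eqref{eq:FMP},
\[
t(1+c_n\alpha^2)\le r-\int f\,d\sigma,
\]
which gives (1).

In (2) we have $\int f\,d\sigma=0$. Along a sequence $r\to\infty$ we get $t=r-o(1/r)$ and $\alpha=o(1/r)$. Hence there are points $z_r$ with
\[
|(z_r+rB)\setminus K|=o(r^{n-1}).
\]
By \eqref{eq:support}, for almost every $w$ the condition $z_r+w\in K$ implies $\|w\|\le r-(f+\hat z_r)(c(w))$. Since $c(w)$ depends only on the direction of $w$, for $r\ge1$ we obtain
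\[
|(z_r+rB)\setminus K|\ge\theta r^{n-1}\int\min\{1,(f+\hat z_r)^+\}\,d\sigma .
\]
Thus $(f+\hat z_r)^+\to0$ in measure. By oddness $f+\hat z_r\to0$ in measure. A finite-dimensional space of functions is closed under convergence in measure, so $f$ is linear.
\end{proof}

\subsection{Calibrating functions}
For $c\in S^*$ let
\[
w_c(x)=\sup_{\gamma\in\Z^n}\bigl(c\cdot\gamma-\dist(x,o+\gamma)\bigr).
\]
Since $c\cdot\gamma\le\dist(o,o+\gamma)$, we have $|w_c(x)|\le\dist(x,o)$. Let $u_c$ be $\frac12(w_c-w_{-c})$ minus its integral over $D$. Then $u_c(x)$ is Borel in $(c,x)$, odd in $c$ and $1$-Lipschitz in $x$.

We write $u(x)\in L^\infty(\sigma)$ for the odd function $c\mapsto u_c(x)$. Thus
\begin{equation}\label{eq:u}
\|u(x)-u(y)\|_\infty\le\dist(x,y),\qquad u(x+\gamma)=u(x)+\hat\gamma,\qquad\int_Du\,d\m=0 .
\end{equation}

\section{Lattice points in Wulff shapes}

This section involves only the norm and the lattice. Fix a smooth nonincreasing function $G:\R\to[0,1]$ with $G=1$ on $(-\infty,1]$ and $G=0$ on $[2,\infty)$. For $f\in L^\infty(\sigma)$ set $F_R=G(H_f/R)$ and
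\[
N_R(f)=\sum_{\gamma\in\Z^n}F_R(\gamma),\qquad
I_R(f)=\int_{\R^n}F_R\,dz=\int_1^2|W_f(\rho R)|\,|G'(\rho)|\,d\rho .
\]
Note that $|G'(\rho)|\,d\rho$ is a probability measure. We write $e_k(z)=e^{-2\pi ik\cdot z}$ and $\widehat F(k)=\int Fe_k\,dz$.

\subsection{The error term in any dimension}

\begin{proposition}\label{prop:lattice}
If $\|f\|_\infty\le M$ and $R\ge M+1$, then
\[
|N_R(f)-I_R(f)|\le CR^{n-2},
\]
where $C$ depends only on the norm and on $G$. If the norm has no rational crease, then $N_R(f)-I_R(f)=o(R^{n-2})$ for every $f\in L^\infty(\sigma)$.
\end{proposition}

\begin{proof}
Write $H=H_f$. The function $F_R$ is supported in $3RB$. Since $H$ is convex and Lipschitz, the measure $\Delta H$ has mass $O(R^{n-1})$ on any ball of radius $O(R)$.

\textbf{Step 1}: \emph{Reduction to single frequencies.}
Let $\eta$ be a smooth radial probability density supported in the Euclidean unit ball, and let $\eta_\eps=\eps^{-n}\eta(\cdot/\eps)$ for $0<\eps\le1$. Taylor's formula for $G$ gives
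\[
|F_R*\eta_\eps-F_R|(\gamma)\le CR^{-1}(H*\eta_\eps-H)(\gamma)+C\eps^2R^{-2}.
\]
Let $\psi(t)$ be the mean of $H-H(\gamma)$ over the Euclidean sphere of radius $t$ about $\gamma$. It is convex and nondecreasing, and $\psi(0)=0$. By the divergence theorem,
\[
0\le(H*\eta_\eps-H)(\gamma)\le\psi(\eps)\le\eps\,\psi'(1+)\le C\eps\,\Delta H\bigl(\{|z-\gamma|\le1\}\bigr).
\]
We sum over the $O(R^n)$ relevant lattice points and apply Poisson summation to $F_R*\eta_\eps$. This yields
\begin{equation}\label{eq:poisson}
\Bigl|N_R(f)-I_R(f)-\sum_{k\in\Z^n\setminus\{0\}}\widehat\eta(\eps k)\widehat{F_R}(k)\Bigr|\le C\eps R^{n-2}.
\end{equation}
Moreover, the measure
\begin{equation}\label{eq:hess}
D^2F_R=R^{-2}G''(H/R)\,DH\otimes DH+R^{-1}G'(H/R)\,D^2H
\end{equation}
has mass at most $CR^{n-2}$. So $|\widehat{F_R}(k)|\le CR^{n-2}$ for $k\ne0$. Taking $\eps=1$ in \eqref{eq:poisson} proves the first assertion.

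\textbf{Step 2}: \emph{The frequency $k$ only sees the hyperplane $k^\perp$.}
This is a two-scale argument, as in homogenization theory \cite{Ng}. Fix $k\ne0$ and put $H_R(z)=H(Rz)/R$. Then $H_R\to\|\cdot\|$ uniformly. By convexity, $DH_R\to D\|\cdot\|$ in $L^1_{\rm loc}$ and $D^2H_R\to D^2\|\cdot\|$ weakly as measures.

Let $\mu$ be a weak limit of the matrix valued measures $e_{Rk}D^2H_R$ along a sequence $R\to\infty$. We rescale \eqref{eq:hess} and apply the Riemann--Lebesgue lemma to its first term. For every $a\in\R^n$ we get, along this sequence,
\begin{equation}\label{eq:freq}
-4\pi^2(k\cdot a)^2R^{2-n}\widehat{F_R}(k)\longrightarrow\int G'(\|z\|)\,d\mu(a,a).
\end{equation}

If $a\perp k$, $b\in\R^n$ and $\varphi$ is a test function, then
\[
\int\varphi\,e_{Rk}\,d(\partial_a\partial_bH_R)=-\int\partial_a\varphi\;e_{Rk}\,\partial_bH_R\,dz\longrightarrow0,
\]
again by the Riemann--Lebesgue lemma. Hence $\mu=(k\otimes k)\,\mu_0$ for a complex measure $\mu_0$.

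Next, the nonnegative measures $D^2H_R(z,z)$ converge weakly to $D^2\|\cdot\|(z,z)$, which vanishes by homogeneity. Therefore $(k\cdot z)^2\mu_0=0$, that is,
\begin{equation}\label{eq:conc}
\mu\text{ is concentrated on }k^\perp .
\end{equation}

Finally, $|\mu(k,k)|\le\partial_k^2\|\cdot\|$. The restriction of the latter measure to $k^\perp$ has a density given by the jump of $\partial_k\|\cdot\|$. If $k^\perp$ is not a crease, it follows that $\mu=0$, and so $\widehat{F_R}(k)=o(R^{n-2})$. If this holds for all $k\neq 0$, we let $R\to\infty$ and then $\eps\to0$ in \eqref{eq:poisson} to obtain the second assertion.
\end{proof}

\subsection{The planar case}\label{sec:planar}
Let $n=2$. Parametrize $\partial B$ by a Lipschitz curve $v(s)$ with $\det(v,v')=1$, where $v'$ is the right derivative. Then $v(s+\theta)=-v(s)$. The function $v'$ has locally bounded variation and $\det(v,dv')=0$. Hence $dv'=-v\,\kappa$ for a $\theta$-periodic measure $\kappa$ on $\R$, which is nonnegative by convexity. Its atoms correspond to the corners of $B$.

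Define covectors
\[
c(s)=\det(\,\cdot\,,v'(s)),\qquad \ell(s)=\det(\,\cdot\,,v(s)).
\]
They form the basis dual to $v(s),-v'(s)$, and they satisfy
\[
\ell'=c,\qquad dc=-\ell\,\kappa.
\]
The measure $\sigma$ is the image of $ds/2\theta$ on $[0,2\theta)$ under $c$. We regard $f\in L^\infty(\sigma)$ as the function $f(s)=f(c(s))$. Odd functions become \emph{antiperiodic}, meaning $f(s+\theta)=-f(s)$. The symbol $\oint$ denotes integration over $\R/\theta\Z$.

Call a $2\theta$-periodic function $f$ \emph{admissible} if $df=-g_f\,\kappa$ for some $g_f\in L^2_{\rm loc}(\kappa)$. Such a function is constant on every interval on which $c$ is constant, so it defines an element of $L^\infty(\sigma)$. Let $\cH$ be the space of antiperiodic admissible functions. Every antiperiodic $g\in L^2_{\rm loc}(\kappa)$ equals $g_f$ for exactly one $f\in\cH$, namely $f(s)=\frac12\int_{(s,s+\theta]}g\,d\kappa$. We give $\cH$ the Hilbert norm $(\oint g_f^2\,d\kappa)^{1/2}$ and put
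\[
Q(f)=\oint g_f^2\,d\kappa-\oint f^2\,ds .
\]
For odd $f\in L^\infty(\sigma)\setminus\cH$ we set $Q(f)=+\infty$.

\begin{lemma}\label{lem:area}
Let $f\in L^\infty(\sigma)$ be odd. Then $Q(f)\ge0$, with equality if and only if $f$ is linear. For $r>\|f\|_\infty$,
\[
0\le\theta r^2-|W_f(r)|\le Q(f),
\]
and the middle term tends to $Q(f)$ as $r\to\infty$.
\end{lemma}

\begin{proof}
For admissible $\varphi,\psi$ let
\[
\mathcal A(\varphi,\psi)=\frac12\int_{\R/2\theta\Z}\bigl(\varphi\psi\,ds-g_\varphi g_\psi\,d\kappa\bigr).
\]
We first identify $\mathcal A$ with the classical mixed area.

The support of $\sigma$ consists of the points $c(s\pm)$. The rest of $S^*$ consists of the open segments from $c(s-)$ to $c(s+)$ at the corners. Extend an admissible $\varphi$ affinely over these segments, and then to a positively $1$-homogeneous function $\tilde\varphi$. Let $\vartheta$ be the Euclidean angle of a covector. On the Euclidean unit circle, $\tilde\varphi=h_B\varphi$.

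Parametrize $S^*$ by $t$ so that $\det(c,dc/dt)=1$. Then $dt=h_B^{-2}d\vartheta$. Since $dc=-\ell\kappa$ and $\det(c,-\ell)=1$, the measure $dt$ corresponds to $\kappa$, with each atom spread over its segment, and $d\varphi/dt=-g_\varphi$. The measure $ds$ corresponds to $h_B\,dS_B=h_B(h_B+h_B'')\,d\vartheta$. Thus $\tilde\varphi\in H^1(S^1)$, and an integration by parts gives
\[
\mathcal A(\varphi,\varphi)=\frac12\int_0^{2\pi}\bigl(\tilde\varphi^2-(\partial_\vartheta\tilde\varphi)^2\bigr)\,d\vartheta .
\]
By Wirtinger's inequality, $\mathcal A$ has exactly one positive direction. Since $Q(f)=-\mathcal A(f,f)$ on $\cH$, the same inequality proves the first assertion.

Let $W=W_f(r)$. By \eqref{eq:support}, $W$ is the intersection of the half-planes $\{z:c\cdot z\le h_W(c)\}$ with $c\in\supp\sigma$. We recall from \cite[Lemma 7.5.1]{Sch} that if a convex body is cut out by half-spaces given by a continuous positive function on a closed set of normals, then its area measure is concentrated on that set, and its support function equals the given function almost everywhere for that measure. Hence $\varphi=h_W|_{S^*}$ is affine on the segments above. So $\varphi$ is admissible and $\mathcal A(\varphi,\varphi)=|W|$.

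Suppose that $f\in\cH$. Then $\tilde f$ is continuous, so the extension $\tilde\chi$ of $\chi=r-f-\varphi$ vanishes $S_W$-almost everywhere. Hence $\mathcal A(\varphi,\chi)=\frac12\int\tilde\chi\,dS_W=0$. As $\mathcal A(\varphi,\varphi)>0$, this forces $\mathcal A(\chi,\chi)\le0$. Therefore
\[
\theta r^2-Q(f)=\mathcal A(r-f,r-f)\le|W| .
\]
Together with Lemma~\ref{lem:wulff}(1), this proves the two inequalities.

For any odd $f\in L^\infty(\sigma)$, put $f_r=r-\varphi$. Then $f_r\ge f$ almost everywhere, $|f_r|\le\|f\|_\infty$, and
\[
\theta r^2-|W|=r\int_0^{2\theta}(f_r-f)\,ds-\mathcal A(f_r,f_r).
\]
Suppose that the left side stays bounded along a sequence $r\to\infty$. Then $f_r\to f$ in $L^2(ds)$, and $g_{f_r}$ is bounded in $L^2(\kappa)$, over one period. By weak compactness, $f\in\cH$ and $\liminf\bigl(-\mathcal A(f_r,f_r)\bigr)\ge Q(f)$. This proves the convergence, also when $Q(f)=+\infty$.
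\end{proof}

Let $E\subset[0,\theta)$ be the countable set of atoms $e$ of $\kappa$ for which $v(e)$ is parallel to a lattice vector. These correspond to the rational creases. For $e\in E$ let $\kappa_e=\kappa(\{e\})$, and define $\lambda_e>0$ by $\ell(e)(\Z^2)=\lambda_e\Z$. The numbers $\lambda_e$ are bounded and $\sum_e\kappa_e<\infty$. Let
\[
\beta(t)=\sum_{j\ne0}\frac{e^{2\pi ijt}}{2\pi^2j^2}
\]
be the even, $1$-periodic function that equals $t^2-t+\frac16$ on $[0,1]$. The function $t^2-\beta(t)$ is piecewise linear and convex on $\R$.

\begin{proposition}\label{prop:planar}
For $f\in\cH$,
\[
\lim_{R\to\infty}\bigl(I_R(0)-N_R(f)\bigr)=Q(f)-\sum_{e\in E}\kappa_e\lambda_e^2\,\beta\Bigl(\frac{g_f(e)}{\lambda_e}\Bigr).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:area}, $I_R(0)-I_R(f)\to Q(f)$. We compute the limit of $\widehat{F_R}(k)$ for $k\ne0$, with the notation of the proof of Proposition~\ref{prop:lattice}. By Step 2 there, the limit is zero unless $k=j\ell(e)/\lambda_e$ with $e\in E$ and $j\in\Z\setminus\{0\}$.

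Fix such a $k$. Put $a=-v'(e)$ and $g=g_f(e)$, and use the area preserving coordinates $z=\rho v(e)+ta$. In these coordinates $k\cdot z=jt/\lambda_e$. We have
\[
H(z)=\max_{c\in S^*}\bigl(c\cdot z+\tilde f(c)\bigr)
\]
with $\tilde f$ continuous, and the set $\{c\in S^*:c\cdot v(e)=1\}$ is the segment $[c(e-),c(e+)]$. Moreover $c(e+)\cdot a=0$, $c(e-)\cdot a=\kappa_e$ and $f(e+)-f(e-)=-\kappa_eg$. Hence
\[
H(\rho v(e)+ta)-|\rho|\longrightarrow
\begin{cases}
\phantom{-}f(e+)+\kappa_e(t+g)^+&\text{as }\rho\to+\infty,\\
-f(e+)+\kappa_e(t+g)^-&\text{as }\rho\to-\infty.
\end{cases}
\]
Both limits are convex functions of $t$ with second derivative $\kappa_e\delta_{-g}$.

Fix $\delta>0$ and work on the open set $\{1/2<|\rho|<3\}$. By the convergence of derivatives of convex functions, the restriction of $\partial_a^2H_R$ to the strip $\{|Rt+g|\le\delta\}$ converges weakly to the measure $\kappa_e\,d\rho$ on $k^\perp$. This is exactly the restriction of $\partial_a^2\|\cdot\|$ to $k^\perp$. So the remaining part of $\partial_a^2H_R$ converges to a measure that does not charge $k^\perp$.

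On the strip, $e_{Rk}=e^{2\pi ijg/\lambda_e}+O(\delta)$. Using \eqref{eq:conc} and letting $\delta\to0$, we find $\mu(a,a)=e^{2\pi ijg/\lambda_e}\kappa_e\,d\rho$ on this open set. Since $\int_\R G'(|\rho|)\,d\rho=-2$, formula \eqref{eq:freq} gives
\[
\widehat{F_R}(k)\longrightarrow\kappa_e\lambda_e^2\,\frac{e^{2\pi ijg/\lambda_e}}{2\pi^2j^2}.
\]
These limits are absolutely summable over $k$. We conclude by letting $R\to\infty$ and then $\eps\to0$ in \eqref{eq:poisson}.
\end{proof}

\section{Volume rigidity}

In this section $X$ is a periodic space of rank $n$ that satisfies \eqref{eq:iso}. For $h\in L^\infty(\sigma)$, not necessarily odd, let
\[
A_h=\{y\in X: u(y)\le h\quad\sigma\text{-a.e.}\}.
\]
By \eqref{eq:u}, this set is compact and $(A_h)^r\subset A_{h+r}$. Also, $y+\gamma\in A_{h+r}$ if and only if $H_{u(y)-h}(\gamma)\le r$. Summing over the translates of $D$ gives
\begin{equation}\label{eq:unfold}
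\int_1^2\m(A_{h+\rho R})\,|G'(\rho)|\,d\rho=\int_DN_R(u(y)-h)\,d\m(y).
\end{equation}
The next statement is an analogue of Urysohn's mean width inequality.

\begin{proposition}\label{prop:width}
If $A_h\neq\emptyset$, then $\m(A_h)^{1/n}\le\theta^{1/n}\int h\,d\sigma$.
\end{proposition}

\begin{proof}
Write $\m(A_h)=\theta\alpha^n$ with $\alpha\ge0$, and let $\bar h=\int h\,d\sigma$. By \eqref{eq:iso} we have $\m(A_{h+r})\ge\theta(r+\alpha)^n$. Since $u(y)$ is odd, $\int(u(y)-h)\,d\sigma=-\bar h$. Hence \eqref{eq:unfold}, Proposition~\ref{prop:lattice} and Lemma~\ref{lem:wulff}(1) give, for large $R$,
\[
\int_1^2(\rho R+\alpha)^n|G'(\rho)|\,d\rho\le\int_1^2(\rho R+\bar h)^n|G'(\rho)|\,d\rho+CR^{n-2}.
\]
Comparing the coefficients of $R^{n-1}$ yields $\alpha\le\bar h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
We have $B_r(x)\subset A_{u(x)+r}$. By \eqref{eq:iso} with $A=\{x\}$ and by Proposition~\ref{prop:width},
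\begin{equation}\label{eq:exact}
\theta r^n\le\m(B_r(x))\le\m(A_{u(x)+r})\le\theta r^n .
\end{equation}
This is the first assertion. It also shows that the open set
\[
\{y:\|u(y)-u(x)\|_\infty<r<\dist(x,y)\}
\]
is null, and hence empty, for every $r$. Therefore
\begin{equation}\label{eq:isom}
\|u(y)-u(x)\|_\infty=\dist(x,y)\qquad\text{for all }x,y\in X.
\end{equation}
Taking $y=x+\gamma$ gives the second assertion.
\end{proof}

We record two consequences. First, \eqref{eq:unfold}, Proposition~\ref{prop:width} and \eqref{eq:exact} show that for every odd $h\in L^\infty(\sigma)$ and every $R>0$,
\begin{equation}\label{eq:min}
\int_D\bigl(I_R(0)-N_R(u(y)-h)\bigr)\,d\m(y)\ge0,
\quad\text{with equality if }h\in u(X).
\end{equation}
Second, let $x\ne y$ and $0<r<\dist(x,y)/2$. For $h=\max\{u(x),u(y)\}+r$, the set $A_h$ contains two disjoint balls of radius $r$. By Proposition~\ref{prop:width},
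\[
2^{1/n}r\le r+\frac12\int|u(y)-u(x)|\,d\sigma.
\]
Letting $r\to\dist(x,y)/2$, we get
\begin{equation}\label{eq:L1}
\int|u(y)-u(x)|\,d\sigma\ge(2^{1/n}-1)\,\dist(x,y).
\end{equation}

\section{Proof of the main theorems}

\subsection{Preliminary reductions}
In Theorem~\ref{thm:main}, (a) implies (b) by Lemma~\ref{lem:iso}. Also (c) implies (a), because an $n$-dimensional normed space with Lebesgue measure satisfies $\CD(0,n)$; see \cite{Vi,Oh1}. It remains to show that (b) implies (c), so we assume \eqref{eq:iso}.

\begin{lemma}\label{lem:linear}
If $u(y)-u(o)$ is linear for almost every $y\in D$, then $X$ is flat.
\end{lemma}

\begin{proof}
By equivariance and continuity, $u(y)-u(o)$ is linear for every $y\in X$. Write it as $c\mapsto c\cdot\Phi(y)$. By \eqref{eq:u} and \eqref{eq:isom}, the map $\Phi:X\to(\R^n,\|\cdot\|)$ is an equivariant isometric embedding.

The measure $\nu=\Phi_\#\m$ is $\Z^n$-periodic and gives mass $1$ to $[0,1)^n$. Proposition~\ref{prop:width} with $h=u(o)+\hat z+r$ shows that $\nu(z+rB)\le\theta r^n$ for all $z$ and $r$. By differentiation of measures, $\nu$ is at most Lebesgue measure. The two have the same mass on $[0,1)^n$, so they are equal. In particular the closed set $\Phi(X)$ is all of $\R^n$.
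\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} without rational creases}
Put $f_y=u(y)-u(o)$. By the equality in \eqref{eq:min}, Proposition~\ref{prop:lattice} and dominated convergence,
\[
R^{2-n}\int_D\bigl(I_R(0)-I_R(f_y)\bigr)\,d\m(y)\longrightarrow0 .
\]
The integrand is nonnegative for large $R$ by Lemma~\ref{lem:wulff}(1). By Fatou's lemma, $f_y$ satisfies the hypothesis of Lemma~\ref{lem:wulff}(2) for almost every $y\in D$, and so it is linear. Lemma~\ref{lem:linear} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:main} for \texorpdfstring{$n=2$}{n=2}}
We use the notation of Subsection~\ref{sec:planar}. There are five steps.

\smallskip
\textbf{Step 1}: \emph{Each $u(x)$ minimizes a functional on $\cH$.}

Fix $x\in X$. The equality in \eqref{eq:min}, Proposition~\ref{prop:lattice}, Lemma~\ref{lem:area} and Fatou's lemma give
\[
\int_DQ(u(y)-u(x))\,d\m(y)<\infty .
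\]
Thus $y\mapsto u(y)-u(x)$ belongs to $L^2(D;\cH)$. By \eqref{eq:u} its mean is $-u(x)$. Hence $u(x)\in\cH$ for every $x$, and $u\in L^2(D;\cH)$ has mean zero.

Now let $h\in\cH$. For large $R$ the integrand in \eqref{eq:min} is bounded in absolute value by $Q(u(y)-h)+C$. So we can pass to the limit with Proposition~\ref{prop:planar}. Since $u$ has mean zero, $\int_DQ(u(y)-h)\,d\m(y)$ equals $Q(h)$ plus a constant. After dividing by $2$, we obtain
\begin{equation}\label{eq:E}
\cE(h):=\oint\Pi_s(g_h(s))\,d\kappa(s)-\frac12\oint h^2\,ds+C_0\ge0,
\qquad\cE(u(x))=0 .
\end{equation}
Here $C_0$ is a constant and $\Pi_s(t)=\frac12t^2+\pi_s(t)$. For $s\in[0,\theta)\setminus E$ we have $\pi_s=0$, and for $e\in E$,
\[
\pi_e(t)=-\frac{\lambda_e^2}{2}\int_D\beta\Bigl(\frac{t-g_{u(y)}(e)}{\lambda_e}\Bigr)\,d\m(y).
\]
We extend the definition to all $s$ by $\Pi_{s+\theta}(t)=\Pi_s(-t)$. Each $\Pi_s$ is convex, because $t^2-\beta(t)$ is convex. The function $\pi_e$ is $\lambda_e$-periodic and bounded by $\lambda_e^2$.

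\smallskip
\textbf{Step 2}: \emph{The dual functional.}

The Legendre transform of $\Pi_s$ is $\Pi_s^*(q)=\frac12q^2+\omega_s(q)$, where
\[
\omega_s(q)=\max_t\bigl(-\tfrac12(t-q)^2-\pi_s(t)\bigr).
\]
So $\omega_s=0$ for $s\in[0,\theta)\setminus E$, while $\omega_e$ is continuous, $\lambda_e$-periodic and bounded by $\lambda_e^2$. Every element of $\partial\Pi_e^*(q)$ is within $2\lambda_e$ of $q$.

For antiperiodic $\tau\in H^1_{\rm loc}(\R)$ put
\[
\cE^*(\tau)=\frac12\oint(\tau')^2\,ds-\oint\Pi_s^*(\tau(s))\,d\kappa(s)+C_0 .
\]
For $h\in\cH$, integration by parts gives $\oint g_h\tau\,d\kappa=\oint h\tau'\,ds$. Therefore
\begin{equation}\label{eq:dual}
\cE(h)-\cE^*(\tau)=\oint\bigl(\Pi_s(g_h)+\Pi_s^*(\tau)-g_h\tau\bigr)\,d\kappa-\frac12\oint(h-\tau')^2\,ds .
\end{equation}
The first integrand is nonnegative, and it vanishes when $g_h(s)\in\partial\Pi_s^*(\tau(s))$.

Given $\tau$, choose any antiperiodic selection $g(s)\in\partial\Pi^*_s(\tau(s))$. It is bounded and agrees with $\tau$ outside a countable set. Let $h\in\cH$ satisfy $g_h=g$. Then \eqref{eq:E} and \eqref{eq:dual} give
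\[
\cE^*(\tau)=\cE(h)+\frac12\oint(h-\tau')^2\,ds\ge0 .
\]
Call $\tau$ a \emph{minimizer} if $\cE^*(\tau)=0$. For a minimizer we have $\tau'=h$ whichever selection was made. Hence $\Pi_e^*$ is differentiable at $\tau(e)$ for each $e\in E$, and
\[
d\tau'=-(\Pi_s^*)'(\tau)\,\kappa .
\]
Since the functions $\Pi_s^*$ are convex, the difference $\varphi$ of two minimizers has the following property.
\begin{itemize}
\item[$(*)$] The function $|\varphi|$ is concave on each component of $\{\varphi\ne0\}$, and the one-sided limits of $\varphi'$ agree at each zero of $\varphi$.
\end{itemize}

For $x\in X$ let
\[
\tau_x(s)=-\frac12\int_s^{s+\theta}u_{c(t)}(x)\,dt
\]
be the antiperiodic primitive of $u(x)$. Then $\tau_{x+\gamma}(s)=\tau_x(s)+\ell(s)\cdot\gamma$. By \eqref{eq:dual} we have $\cE^*(\tau_x)\le\cE(u(x))=0$, so $\tau_x$ is a minimizer.

\smallskip
\textbf{Step 3}: \emph{If $x\ne y$, then $\varphi=\tau_y-\tau_x$ has exactly one zero $a$ modulo $\theta$, and}
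\begin{equation}\label{eq:cross}
|\varphi'(a)|=\dist(x,y),\qquad
|\varphi(s)|\ge\frac15\,\dist(x,y)\,|s-a|\quad\text{for }|s-a|\le\frac\theta2 .
\end{equation}

By \eqref{eq:isom}, $\varphi$ is not identically zero, and by antiperiodicity it has zeros. Let $(a,b)$ be a component of $\{\varphi\ne0\}$. Then $b\le a+\theta$, and $\varphi'(a)\ne0$ by $(*)$.

Suppose that $b<a+\theta$. Let $\varphi_1$ equal $\varphi$ on $[a,b]+\theta\Z$ and vanish elsewhere. The pair $\tau_x+\varphi_1$, $\tau_y-\varphi_1$ is obtained by exchanging $\tau_x$ and $\tau_y$ on this set. Thus
\[
\cE^*(\tau_x+\varphi_1)+\cE^*(\tau_y-\varphi_1)=\cE^*(\tau_x)+\cE^*(\tau_y)=0 .
\]
So $\tau_x+\varphi_1$ is a minimizer, and $\varphi_1$ satisfies $(*)$. But $\varphi_1'(a-)=0\ne\varphi_1'(a+)$, a contradiction.

Hence $|\varphi|$ is positive and concave on $(a,a+\theta)$, with opposite slopes at the two ends. In particular $|\varphi'(a)|=\|\varphi'\|_\infty$, which equals $\dist(x,y)$ by \eqref{eq:isom}. By \eqref{eq:L1},
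\[
\max|\varphi|=\frac12\oint|\varphi'|\,ds\ge\frac\theta2(\sqrt2-1)\,\dist(x,y)\ge\frac\theta5\,\dist(x,y).
\]
Concavity now gives the inequality in \eqref{eq:cross}.

\smallskip
\textbf{Step 4}: \emph{For $e\in E$, the function $x\mapsto\tau_x(e)$ on $(D,\m)$ is uniformly distributed modulo $\lambda_e$.}

For each $s$ define an equivariant map $\Phi_s:X\to\R^2$ by
\[
\Phi_s(x)=u_{c(s)}(x)\,v(s)-\tau_x(s)\,v'(s).
\]
Let $\nu_s$ be the image of $\m|_D$ in $\R^2/\Z^2$. Let $p(t)=e^{-\pi t^2}$, and for $0<\eps\le1$ put
\[
K_{s,\eps}(z)=\eps^{-1}\,p\bigl(c(s)\cdot z\bigr)\,p\bigl(\ell(s)\cdot z/\eps\bigr).
\]
Its Fourier transform is $p(k\cdot v(s))\,p(\eps k\cdot v'(s))$. With $\varphi=\tau_y-\tau_x$, set
\[
J_\eps(x,y)=\oint K_{s,\eps}\bigl(\Phi_s(y)-\Phi_s(x)\bigr)\,ds
=\frac1\eps\oint p(\varphi')\,p(\varphi/\eps)\,ds .
\]
By Poisson summation and Tonelli's theorem,
\begin{equation}\label{eq:KR}
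\int_D\int_XJ_\eps(x,y)\,d\m(y)\,d\m(x)
=\oint\sum_{k\in\Z^2}p(k\cdot v)\,p(\eps k\cdot v')\,|\widehat{\nu_s}(k)|^2\,ds .
\end{equation}

Let $x\in D$, $y\ne x$ and $r=\dist(x,y)$. We substitute $s=a+\eps t$ and use $(*)$ and \eqref{eq:cross}. This shows that $J_\eps(x,y)\to p(r)/r$ as $\eps\to0$.

To dominate $J_\eps$, let $y\in D+\gamma$. Then $\varphi=\ell\cdot\gamma+O(1)$ and $\varphi'=c\cdot\gamma+O(1)$. So $\varphi^2+(\varphi')^2\ge C^{-1}r^2-C$, where $C$ does not depend on $x$, $y$ or $s$. With \eqref{eq:cross}, this gives
\[
J_\eps(x,y)\le Ce^{-r^2/C}\,\frac1\eps\oint p\Bigl(\frac{\varphi}{\sqrt2\,\eps}\Bigr)ds\le\frac{C'}{r}\,e^{-r^2/C}.
\]
By Theorem~\ref{thm:volume}, the image of $\m$ under $\dist(x,\cdot)$ is $2\theta r\,dr$. So this bound is integrable, and the left side of \eqref{eq:KR} tends to
\[
\int_0^\infty\frac{p(r)}{r}\,2\theta r\,dr=\theta .
\]

On the right side of \eqref{eq:KR}, the term $k=0$ already equals $\theta$. The other terms are nonnegative and do not decrease as $\eps$ decreases. Hence, for almost every $s$, we have $\widehat{\nu_s}(k)=0$ for all $k\ne0$.

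Take $k=j\ell(e)/\lambda_e$ with $j\in\Z\setminus\{0\}$, and let $s\downarrow e$ through such values. Then $k\cdot v(s)\to0$ and $k\cdot v'(s)\to-j/\lambda_e$. So $k\cdot\Phi_s(x)\to j\tau_x(e)/\lambda_e$ for every $x$. We conclude that
\[
\int_De^{-2\pi ij\tau_x(e)/\lambda_e}\,d\m(x)=0\qquad\text{for all }j\ne0,
\]
which proves the claim.

\smallskip
\textbf{Step 5}: \emph{Conclusion.}

Let $Q^*(\tau)=\oint(\tau')^2\,ds-\oint\tau^2\,d\kappa$, so that
\[
\cE^*(\tau)=\frac12Q^*(\tau)-\sum_{e\in E}\kappa_e\,\omega_e(\tau(e))+C_0 .
\]
If $h\in\cH$ is defined by $g_h=\tau$, integration by parts gives
\[
Q^*(\tau)=Q(h)+\oint(h-\tau')^2\,ds.
\]
By Lemma~\ref{lem:area}, $Q^*(\tau)\ge0$, and equality implies that $\tau'$ is linear. For $z\in\R^2$, the function $\tau^z(s)=\ell(s)\cdot z$ has $h=\hat z=(\tau^z)'$, so $Q^*(\tau^z)=0$.

When $z$ is uniformly distributed in $[0,1)^2$, the number $\tau^z(e)$ is uniformly distributed modulo $\lambda_e$. By Step 4, the periodic terms of $\cE^*$ therefore have the same mean over the two families $\tau^z$ and $\tau_x$. Hence
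\[
0=\int_D\cE^*(\tau_x)\,d\m(x)=\frac12\int_DQ^*(\tau_x)\,d\m(x)+\int_{[0,1)^2}\cE^*(\tau^z)\,dz .
\]
Both terms on the right are nonnegative, so both vanish. Thus $u(x)=\tau_x'$ is linear for almost every $x\in D$. By equivariance and continuity it is linear for every $x\in X$. Lemma~\ref{lem:linear} shows that $X$ is flat.\qed

\subsection{Proof of Theorem~\ref{thm:stability}}
Suppose that the statement fails for some $\eps>0$. Let $X_i$ be counterexamples that satisfy $\CD(-\delta_i,2)$ with $\delta_i\to0$, and choose base points $o_i$.

\smallskip
\textbf{Step 1}: \emph{Choice of a sublattice.}

We use Gromov's argument; compare \cite[Lemma 3.1]{Col} and \cite[Section 3]{MMP}. Write $|\gamma|_i=\dist(o_i,o_i+\gamma)$. The group $\Z^2$ is generated by the elements with $|\gamma|_i\le3$. Among the finitely many linearly independent pairs with $|\gamma|_i\le10$, choose one that spans a subgroup $\Lambda_i$ of largest index.

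Every nonzero $\gamma\in\Lambda_i$ has $|\gamma|_i>5$. Otherwise we could replace one of the two generators by $2\gamma$ and increase the index. The displacement function of any $\gamma$ is $\Z^2$-invariant and $2$-Lipschitz. Hence nonzero elements of $\Lambda_i$ move every point by at least $3$, and the two generators move every point by at most $12$.

\smallskip
\textbf{Step 2}: \emph{The limit is a periodic space.}

Rescale the measures so that $\m_i(B_1(o_i))=1$. After passing to a subsequence, $(X_i,o_i,\Z^2)$ converges in the pointed measured and equivariant Gromov--Hausdorff sense to a limit $(Y,o,\Gamma)$. Here $\Gamma$ is a closed abelian group of measure preserving isometries, and $X_i/\Z^2\to Y/\Gamma$; see \cite[Section 3]{FY}. The limit measure $\m$ has full support because the measures $\m_i$ are uniformly locally doubling.

By \cite[Theorem 29.25]{Vi}, the space $Y$ satisfies $\CD(-\delta,2)$ for every $\delta>0$. Letting $\delta\to0$ in the Brunn--Minkowski and Bishop--Gromov inequalities, we see that $Y$ satisfies \eqref{eq:BM} with $n=2$, and that $\m(B_R(o))\le CR^2$ for $R\ge1$.

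We may assume that the generators of $\Lambda_i$ converge. By Step 1, their limits generate a subgroup $\Lambda\cong\Z^2$ of $\Gamma$ with the same displacement bounds. So $\Lambda$ acts properly discontinuously.

Suppose that $Y/\Lambda$ is not compact. Then there are infinitely many $\Lambda$-orbits at mutual distance at least $3$, and the unit balls about their points are pairwise disjoint. Since $\Gamma$ acts cocompactly, the measures of these balls have a positive lower bound. Each of the orbits has at least $c_0R^2$ points in $B_R(o)$ for large $R$, where $c_0>0$ is an absolute constant. This contradicts $\m(B_R(o))\le CR^2$. Therefore $Y$ with the action of $\Lambda$ is, after normalizing the measure, a periodic space of rank $2$.

\smallskip
\textbf{Step 3}: \emph{Conclusion.}

By Lemma~\ref{lem:iso} and Theorem~\ref{thm:main}, $Y$ is a normed plane on which $\Lambda$ acts as a lattice of translations. The elements of $\Gamma$ are affine by the Mazur--Ulam theorem. They commute with $\Lambda$, so they are translations.

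Hence $Y/\Gamma$ is a flat normed $2$-torus, a circle or a point. In each case it is a Gromov--Hausdorff limit of flat normed $2$-tori. Since $X_i/\Z^2\to Y/\Gamma$, this contradicts the choice of the $X_i$.\qed

\end{document}
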